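\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\wP}{\widetilde P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Multifractal formalism for branching random walks]{A short proof of the multifractal formalism for the branching random walk in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Attia's theorem that the multifractal formalism for an $\R^d$-valued branching random walk holds almost surely at all interior levels simultaneously. Percolation reduces the problem to finding one ray in each level set, and L\'evy's zero-one law provides these rays all at once.
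\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Our subject is the size of the set of rays along which a branching random walk has a given velocity. There are uncountably many velocities, and the difficulty is to treat all of them outside a single null set. We show that a soft argument is enough for this. The setting is that of \cite{A}.

\medskip

Write $\U=\bigcup_{n\ge0}\N_+^n$ for the set of finite words, $|u|$ for the length of a word $u$, and $u_{|k}$ for its prefix of length $k$. The cylinder $[u]$ consists of the infinite words that begin with $u$. Two distinct infinite words are at distance $e^{-n}$, where $n$ is the length of their longest common prefix. Hausdorff dimension refers to this distance, with $\dim\emptyset=-\infty$.

On a probability space $(\Omega,\PP)$, let $(N_u,X_{u1},X_{u2},\dots)$, $u\in\U$, be independent copies of a random element $(N,X_1,X_2,\dots)$ of $\N_+\times(\R^d)^{\N_+}$ with $\E(N)>1$. Put
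$$
T_n(u)=\{v\in\N_+^n:\ v_k\le N_{uv_{|k-1}}\text{ for }1\le k\le n\},\qquad T_n=T_n(\emptyset).
$$
Each $T_n$ is finite and nonempty, and $T=\bigcup_nT_n$ is a Galton--Watson tree. Its boundary $\partial T$ is the set of rays, that is, of infinite words with all their prefixes in $T$. The walk is $S(u)=\sum_{k=1}^{|u|}X_{u_{|k}}$. We write $S_n(t)=S(t_{|n})$ and study the level sets
$$
E(\alpha)=\Big\{t\in\partial T:\ \lim_{n\to\infty}\frac{S_n(t)}n=\alpha\Big\}\qquad(\alpha\in\R^d).
$$

The quenched and annealed pressures are
$$
P(q)=\limsup_{n\to\infty}\frac1n\log\sum_{u\in T_n}e^{\langle q|S(u)\rangle},\qquad
\wP(q)=\log\E\sum_{i=1}^Ne^{\langle q|X_i\rangle},
$$
and $f^*(\alpha)=\inf_{q\in\R^d}\big(f(q)-\langle q|\alpha\rangle\big)$ is the Legendre transform of $f$. The multifractal formalism at $\alpha$ is the equality $\dim E(\alpha)=P^*(\alpha)$. We suppose that $\wP$ is finite on $\R^d$. It is then convex and differentiable, so that
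\begin{equation}\label{leg}
\wP^*(\nabla\wP(q))=\wP(q)-\langle q|\nabla\wP(q)\rangle .
\end{equation}
Let $J$ be the set of $q\in\R^d$ at which this quantity is positive, and let $I=\nabla\wP(J)$.

\begin{thm}\label{main}
Assume that $\wP$ is finite on $\R^d$. Almost surely, for every $\alpha\in I$,
$$
\dim E(\alpha)=P^*(\alpha)=\wP^*(\alpha),
$$
and in particular $E(\alpha)$ is nonempty.
\end{thm}

This is Theorem 1.1 of \cite{A}, except that there $J$ is restricted to the points near which $\sum_{i\le N}e^{\langle q|X_i\rangle}$ has a finite moment of some order $\gamma>1$. We do not need that restriction.

For $d=1$, results at a fixed level are in \cite{HW,F,M,BHJ}, and a simultaneous result is in \cite{Ba}. The proof in \cite{A} constructs a family of Mandelbrot measures and controls them uniformly, by the complex analytic method of Biggins \cite{Bi92}. Attia and Barral \cite{AB} obtained a much more general theorem, which contains Theorem~\ref{main}, by means of inhomogeneous Mandelbrot measures. An analogue on free groups is proved in \cite{LMW} with second moment estimates and a pruned subtree. The proof below constructs no measure on $\partial T$ and estimates only first moments.

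The closest argument to ours is that of Lyons and Pemantle \cite[Theorem 4]{LP}, part of which they attribute to Peres. They treat one fixed level, for real i.i.d.\ displacements, using blocks of generations, an independent percolation and Fubini's theorem. Testing dimension by percolation (Proposition~\ref{miss}) goes back to Hawkes \cite{H} and Lyons \cite{L}. Embedded Galton--Watson processes (Lemma~\ref{tube}) are a classical tool, see \cite{K,Bi77}, and reaching a level through a sequence of approximate levels is an idea also used in \cite{AB}. What we add is the remark that a ray can switch from any embedded process to any other, as late as we please (Lemma~\ref{switch}). Countably many almost sure events then account for every level.

\section{Proof}

For $q\in\R^d$, define a probability measure $\nu_q$ on $\R^d$ by
$$
\int f\,d\nu_q=\E\sum_{i=1}^Ne^{\langle q|X_i\rangle-\wP(q)}f(X_i).
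$$
Its mean is $\nabla\wP(q)$. Conditioning on the first $n-1$ generations gives, by induction, the usual many-to-one formula: for Borel $f\ge0$,
\begin{equation}\label{mto}
\E\sum_{u\in T_n}e^{\langle q|S(u)\rangle-n\wP(q)}f(S(u))=\int f\,d\nu_q^{*n}.
\end{equation}

\subsection{Upper bounds for the Hausdorff dimension}

This half is the standard covering argument, as in \cite{A}.

\begin{prop}\label{upper}
Almost surely, $\dim E(\alpha)\le P^*(\alpha)\le\wP^*(\alpha)$ for all $\alpha\in\R^d$.
\end{prop}

\begin{proof}
Take $f=1$ in \eqref{mto}. By Markov's inequality and the Borel--Cantelli lemma, almost surely, for each $q\in\Q^d$ we have $\sum_{u\in T_n}e^{\langle q|S(u)\rangle}\le n^2e^{n\wP(q)}$ for large $n$. Hence $P\le\wP$ on $\Q^d$. Since $\wP$ is continuous, the infimum defining $\wP^*$ may be taken over $\Q^d$, so $P^*\le\wP^*$.

Now let $s>P^*(\alpha)$, and choose $q$ and $\epsilon>0$ with $P(q)<\langle q|\alpha\rangle+s-2\epsilon$. The set
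$$
C_n=\big\{u\in T_n:\ \langle q|S(u)\rangle\ge n(\langle q|\alpha\rangle-\epsilon)\big\}
$$
has at most $e^{n(s-\epsilon)}$ elements for large $n$, and each $t\in E(\alpha)$ satisfies $t_{|n}\in C_n$ for large $n$. If $s\le0$, this forces $E(\alpha)=\emptyset$. If $s>0$, cover $E(\alpha)$ by the cylinders $[u]$, $u\in\bigcup_{n\ge k}C_n$. For large $k$, the $s$-th powers of their diameters sum to at most $\sum_{n\ge k}e^{-n\epsilon}$, which tends to $0$. Thus $\dim E(\alpha)\le s$.
\end{proof}

\subsection{Lower bounds for the Hausdorff dimension}

Fix $s\ge0$. On a second probability space $(\Omega',\PP')$, declare each nonempty finite word \emph{open} with probability $e^{-s}$, independently of the others. Let $\Gamma_s$ be the set of infinite words all but finitely many of whose prefixes are open, and let
$$
I_s=\{\alpha\in I:\ \wP^*(\alpha)>s\}.
$$
The lower bounds follow from two propositions, which are proved in the next subsection.

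\begin{prop}\label{miss}
If $F$ is a fixed set of infinite words with $\dim F<s$, then $F\cap\Gamma_s=\emptyset$, $\PP'$-almost surely.
\end{prop}

\begin{prop}\label{hit}
With $\PP\otimes\PP'$-probability $1$, $E(\alpha)\cap\Gamma_s\ne\emptyset$ for all $\alpha$ in the closure $\overline{I_s}$.
\end{prop}

\noindent\textbf{Proof of Theorem~\ref{main}.}
Let $G\subset\Omega\times\Omega'$ be an event of probability $1$ on which the conclusion of Proposition~\ref{hit} holds. By Fubini's theorem, for $\PP$-almost every $\omega$ the section $\{\omega':(\omega,\omega')\in G\}$ has $\PP'$-probability $1$. Fix such an $\omega$. For any $\alpha\in\overline{I_s}$, the set $E(\alpha)$ is now a fixed set which $\Gamma_s$ meets $\PP'$-almost surely, so $\dim E(\alpha)\ge s$ by Proposition~\ref{miss}. Therefore, $\PP$-almost surely,
\begin{equation}\label{lower}
\dim E(\alpha)\ge s\quad\text{for all rational }s\ge0\text{ and all }\alpha\in\overline{I_s}.
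\end{equation}
Given $\alpha\in I$, let $s$ increase to $\wP^*(\alpha)>0$. This gives $\dim E(\alpha)\ge\wP^*(\alpha)$, and Proposition~\ref{upper} completes the proof. \qed

\subsection{Proofs of Propositions~\ref{miss} and \ref{hit}}\mbox{}

\medskip

\noindent\textbf{Proof of Proposition~\ref{miss}.}
We may assume $F\neq\emptyset$, so that $s>0$. Fix $k\ge1$ and $\delta>0$. A set of positive diameter lies in a cylinder of the same diameter, and a point lies in arbitrarily small cylinders. As $\dim F<s$, we can thus cover $F$ by cylinders $[u]$, $u\in C$, with $|u|>k$ and $\sum_{u\in C}e^{-s|u|}<\delta$. If some $t\in F$ has all its prefixes of length greater than $k$ open, then so does some $u\in C$. The latter event has probability at most $\sum_{u\in C}e^{-s(|u|-k)}<e^{sk}\delta$. Let $\delta\to0$, then take the union over $k$. \qed

\medskip

From now on we work under $\mathbf P=\PP\otimes\PP'$. A \emph{tube} is a triple $\tau=(a,\epsilon,M)$ with $a\in\R^d$ and $\epsilon,M>0$. For $u\in\U$ and $v\in T_n(u)$, the path from $u$ to $uv$ is a \emph{$\tau$-path} if, for $1\le k\le n$,
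$$
uv_{|k}\text{ is open}\quad\text{and}\quad\|S(uv_{|k})-S(u)-ka\|\le k\epsilon+M.
$$
The word $u$ is \emph{$\tau$-good} if $\tau$-paths of every length start from it.

Let $\xi_u$ consist of $(N_u,X_{u1},X_{u2},\dots)$ together with the states, open or not, of the words $u1,u2,\dots$. The $\xi_u$ are i.i.d., and we set $\F_n=\sigma(\xi_u:|u|<n)$. Whether $u$ is $\tau$-good is determined by $(\xi_{uv})_{v\in\U}$, in the same way for every $u$. So this event is independent of $\F_{|u|}$, and its probability $p(\tau)$ does not depend on $u$.

\begin{lem}\label{tube}
For every $a\in I_s$ and $\epsilon>0$ there is $M$ such that $p(a,\epsilon,M)>0$.
\end{lem}

\begin{proof}
Write $a=\nabla\wP(q)$, and take $\delta\in(0,\epsilon]$ so small that $\kappa=\wP^*(a)-s-\delta\|q\|$ is positive. Let $B_m$ be the closed ball of center $ma$ and radius $m\delta$. If $S(v)\in B_m$, then $e^{\langle q|S(v)\rangle-m\wP(q)}\le e^{-m(s+\kappa)}$ by \eqref{leg}. Hence, by \eqref{mto},
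$$
\E\,\#\{v\in T_m:\ S(v)\in B_m\}\ge e^{m(s+\kappa)}\nu_q^{*m}(B_m),
$$
and $\nu_q^{*m}(B_m)\to1$ by the weak law of large numbers.

For $v\in T_m(u)$, call the path from $u$ to $uv$ a \emph{block} if
\begin{enumerate}
\item[(i)] the words $uv_{|1},\dots,uv_{|m}$ are open and $\|S(uv)-S(u)-ma\|\le m\epsilon$;
\item[(ii)] $\|S(uv_{|k})-S(u)-ka\|\le M$ for $1\le k\le m$.
\end{enumerate}
The percolation is independent of the walk, so the expected number of paths from the root satisfying (i) is at least $e^{m\kappa}\nu_q^{*m}(B_m)$. Fix $m$ for which this exceeds $1$. By monotone convergence, we can then fix $M$ for which the expected number of blocks from the root exceeds $1$.

Blocks starting from distinct words whose lengths are multiples of $m$ depend on disjoint sets of the variables $\xi_u$. So the numbers of paths from the root made of $\ell$ consecutive blocks, $\ell\ge0$, form a supercritical Galton--Watson process. It survives with positive probability (Theorem~\ref{GW}). After $k=\ell m+r$ steps of such a path, with $0\le r<m$, the walk is within $\ell m\epsilon+M\le k\epsilon+M$ of $ka$. The root is therefore $(a,\epsilon,M)$-good on survival.
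\end{proof}

\begin{lem}\label{switch}
Suppose that $p(\tau)>0$. Let $A_n\subset\N_+^n$, $n\ge1$, be random sets with $\{w\in A_n\}\in\F_n$ for all $w$. Almost surely, if $A_n\ne\emptyset$ for all large $n$, then $A_n$ contains a $\tau$-good word for infinitely many $n$.
\end{lem}

\begin{proof}
Let $H_k$ be the event that $\bigcup_{n\ge k}A_n$ contains a $\tau$-good word. When $A_n\neq\emptyset$, its first element in a fixed enumeration of $\N_+^n$ is determined by $\F_n$, and is $\tau$-good with conditional probability $p(\tau)$. Thus
$$
\mathbf P(H_k\mid\F_n)\ge p(\tau)\,\mathbf 1_{\{A_n\ne\emptyset\}}\qquad(n\ge k).
$$
By L\'evy's zero-one law (Theorem~\ref{Levy}), the left side tends almost surely to $\mathbf 1_{H_k}$ as $n\to\infty$. So, almost surely, every $H_k$ occurs if $A_n\ne\emptyset$ for all large $n$.
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{hit}.}
Let $D$ be a countable dense subset of $I_s$. For $a\in D$ and $j\ge1$, Lemma~\ref{tube} provides a tube $(a,1/j,M(a,j))$ on which $p$ is positive. Let $\mathcal T$ be the countable family of these tubes. Almost surely:
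\begin{enumerate}
\item[(a)] for every $\tau'\in\mathcal T$, the tree $T$ contains arbitrarily long $\tau'$-good words;
\item[(b)] for all $\tau,\tau'\in\mathcal T$ and every $\tau$-good word $u$, there are arbitrarily long $\tau$-paths from $u$ that end at a $\tau'$-good word.
\end{enumerate}
Indeed, (a) is Lemma~\ref{switch} for $\tau'$ with $A_n=T_n$. For (b), take for $A_n$ the set of words of length $n$ at which a $\tau$-path from $u$ ends, and note that there are only countably many triples $(\tau,\tau',u)$.

The rest of the proof is deterministic. Assume (a) and (b), and let $\alpha\in\overline{I_s}$. Choose $a_j\in D$ with $\|a_j-\alpha\|\le1/j$, and set $M_j=M(a_j,j)$ and $\tau_j=(a_j,1/j,M_j)$. Using (a) once and then (b) repeatedly, we find words $w_1,w_2,\dots$ in $T$, of lengths $n_1<n_2<\cdots$, such that for every $j$:
\begin{itemize}
\item $w_j$ is $\tau_j$-good;
\item a $\tau_j$-path leads from $w_j$ to $w_{j+1}$;
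\item $n_j\ge j(M_1+\dots+M_j)$.
\end{itemize}
These words are prefixes of one ray $t\in\partial T$. All its prefixes of length greater than $n_1$ are open, so $t\in\Gamma_s$. Moreover,
$$
\|S_n(t)-S_{n_j}(t)-(n-n_j)\alpha\|\le\frac2j(n-n_j)+M_j\qquad(n_j\le n\le n_{j+1}).
$$
Put $\epsilon_k=2/i$ for $n_i<k\le n_{i+1}$. Adding the estimates for the successive pieces gives, for $n_j<n\le n_{j+1}$,
$$
\|S_n(t)-n\alpha\|\le\|S_{n_1}(t)-n_1\alpha\|+\sum_{k=n_1+1}^n\epsilon_k+(M_1+\dots+M_j).
$$
The first term is constant, the second is $o(n)$ because $\epsilon_k\to0$, and the third is at most $n/j$. Hence $t\in E(\alpha)$. \qed

\section{Remarks}

\begin{enumerate}
\item The proof also gives the boundary levels, which were left aside in \cite{A} and settled in \cite{AB}. Suppose that $\wP^*(\alpha)\ge0$, and let $\delta>0$. The function $q\mapsto\wP(q)-\langle q|\alpha\rangle+\delta\|q\|^2/2$ is at least $\delta\|q\|^2/2$, so it has a minimizer $q_\delta$, and $\delta\|q_\delta\|^2\le2\wP(0)$. Hence $a_\delta=\nabla\wP(q_\delta)=\alpha-\delta q_\delta$ tends to $\alpha$ as $\delta\to0$. By \eqref{leg},
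$$
\wP^*(a_\delta)=\wP(q_\delta)-\langle q_\delta|\alpha\rangle+\delta\|q_\delta\|^2\ge\wP^*(\alpha)+\delta\|q_\delta\|^2 .
$$
In particular $\wP^*(a_\delta)>0$; if $q_\delta=0$, this is because $\wP(0)>0$. So $\alpha\in\overline{I_s}$ for $s=0$ and for $0<s<\wP^*(\alpha)$. By \eqref{lower} and Proposition~\ref{upper}, almost surely, for all $\alpha\in\R^d$, we have $\dim E(\alpha)=P^*(\alpha)=\wP^*(\alpha)$ if $\wP^*(\alpha)\ge0$, and $E(\alpha)=\emptyset$ otherwise.

\medskip

\item As in \cite{A}, the finiteness assumption can be localized. If $\wP$ is only known to be finite on an open set $V$, Theorem~\ref{main} holds with $J$ defined as a subset of $V$. Indeed, Lemma~\ref{tube} uses $\wP$ only near the point $q$. In Proposition~\ref{upper}, for $\alpha=\nabla\wP(q)$, the infimum defining $\wP^*(\alpha)$ is approached along rational points of $V$ tending to $q$.

\medskip

\item No quantitative estimate is needed because we look for a single ray. Staying longer in a tube only improves its average, so the waiting times in Lemma~\ref{switch} need no upper bound, and the probabilities $p(\tau)$ may be arbitrarily small. The price is that we learn nothing about the Mandelbrot measures themselves, whose simultaneous study in \cite{A} is of independent interest.
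\end{enumerate}

\section{Appendix}

Besides the weak law of large numbers and basic measure theory, the proof uses the following two textbook results.

\subsection{Survival of Galton--Watson processes}

\begin{thm}[{\cite[Chapter I]{AN}}]\label{GW}
A Galton--Watson process whose mean number of offspring exceeds $1$ survives forever with positive probability.
\end{thm}

\subsection{L\'evy's zero-one law}

\begin{thm}[{\cite[Chapter 14]{W}}]\label{Levy}
If $(\F_n)$ is an increasing sequence of $\sigma$-fields and $H\in\sigma(\bigcup_n\F_n)$, then $\mathbf P(H\mid\F_n)\to\mathbf 1_H$ almost surely.
\end{thm}

\end{document}
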